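# Metastability for quasilinear parabolic equations and systems with drift: general attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, at exponentially long times, quasilinear parabolic equations with small diffusion and a continuous drift which has a single well. The bottom of the well may carry arbitrary dynamics, and the drift need not point inward at the boundary. This extends the metastability theorem of Freidlin and Koralov and of Ishii and Souganidis, where the bottom is a nondegenerate equilibrium. Under a Sard-type condition, which holds for every Lipschitz drift in dimensions one and two, the single-well hypothesis is also necessary. We treat systems as well, and show that their limits follow a differential inclusion. For a limit cycle with a smooth phase, the initial datum enters through an explicit nonlinear mean. For a general attracting cycle, the limit may exist only along subsequences.

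**Notation.** For $\theta\in(0,1]$, $\mathbb S^n(\theta)$ is the convex set of symmetric $n\times n$ matrices with eigenvalues in $[\theta,\theta^{-1}]$. We put $Q=\Omega\times(0,\infty)$ and write $\partial_{\rm p}Q$ for its parabolic boundary, $B_r(x)$ for open balls and $\operatorname{co}$ for the convex hull. A *path* is a Lipschitz map $\xi:[0,T]\to\overline\Omega$ with $T\ge0$. An *orbit* is a solution of $\dot\xi=b(\xi)$ which stays in $\overline\Omega$ for all positive times. The letter $\alpha$ stands for a continuous field of positive definite symmetric matrices. Constants $C$ do not depend on $\varepsilon$.

## 1. Introduction

This paper concerns the behavior, at times $t=e^{\lambda/\varepsilon}$ and as $\varepsilon\to0$, of the solutions $u^\varepsilon:\overline Q\to\mathbb R^m$ of
$$
u^\varepsilon_t=\varepsilon\operatorname{tr}[a(x,u^\varepsilon)D^2u^\varepsilon]+b(x)\cdot Du^\varepsilon\ \text{ in }Q,\qquad u^\varepsilon=g\ \text{ on }\partial_{\rm p}Q. \tag{1.1}
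$$
The equation is read componentwise. A solution is a function in $C(\overline Q)\cap W^{2,1}_{n+1,\rm loc}(Q)$ which satisfies it almost everywhere, so classical solutions are included. Our results apply to any family of solutions.

For $m=1$ the limit was found by Freidlin and Koralov [4] and, with pde methods, by Ishii and Souganidis [10, Theorem 1]. Both papers assume that the origin attracts all of $\overline\Omega$, that $b(x)\cdot x\le-b_0|x|^2$ near the origin, and that $b$ points strictly inward on $\partial\Omega$. Scalar equations with several attracting equilibria are studied in [5, 11]. Here we remove these three assumptions and allow $m\ge1$.

We assume throughout that
$$
\begin{gathered}
\Omega\subset\mathbb R^n\text{ is a bounded Lipschitz domain},\\
b\in C(\overline\Omega;\mathbb R^n),\quad a\in C(\overline\Omega\times\mathbb R^m;\mathbb S^n(\theta)),\quad g\in C(\overline\Omega;\mathbb R^m).
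\end{gathered}\tag{1.2}
$$
The $\alpha$-*action* of a path is
$$
\mathcal S_\alpha(\xi)=\frac14\int_0^T\alpha(\xi)^{-1}(\dot\xi-b(\xi))\cdot(\dot\xi-b(\xi))\,ds,
$$
and $d_\alpha(x,y)$ is its infimum over all paths from $x$ to $y$. With $I$ the identity matrix, set
$$
d=d_I,\qquad E(x)=\min_{\partial\Omega}d(x,\cdot),\qquad \mathcal B=\{E>0\}.
$$
Thus $\mathcal B$ is the open subset of $\Omega$ from which the boundary cannot be reached at zero cost. The *single-well condition* is
$$
\text{there is }x_0\in\mathcal B\text{ such that }d(x,x_0)=0\text{ for all }x\in\mathcal B. \tag{1.3}
$$
The *bottom* of the well is the compact set $\mathcal A=\{d(x_0,\cdot)=0\}\subset\mathcal B$.

For $W\in\operatorname{Lip}(\overline\Omega)$, let $Z(W)$ be the set of $l\in\mathbb R$ such that $\{W=l\}$ contains an orbit. We need the Sard-type condition
$$
Z(W)\text{ has Lebesgue measure zero whenever }|DW|^2+b\cdot DW\le0\text{ a.e. in }\Omega. \tag{1.4}
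$$
It replaces the assumption of finitely many equivalence classes in [6], and is akin to the Mather disconnectedness condition of [3]. We collect the hypotheses as
$$
(1.2),\ (1.3)\text{ and }(1.4). \tag{1.5}
$$

For $c\in\mathbb R^m$ the quasi-potential is $V^c=d_{a(\cdot,c)}(x_0,\cdot)$, and
$$
M(c)=\min_{\partial\Omega}V^c,\qquad \Gamma(c)=\{x\in\partial\Omega:V^c(x)=M(c)\},\qquad G(c)=\operatorname{co}g(\Gamma(c)).
$$
Put $\lambda_0=\theta E(x_0)/2$, so that $M\ge2\lambda_0$. The solutions take values in $\mathcal K=\operatorname{co}g(\overline\Omega)$. Hence every sequence $\varepsilon\to0$ has a subsequence along which
$$
u^\varepsilon(x_0,e^{\lambda_0/\varepsilon})\to c_0 \tag{1.6}
$$
for some $c_0$. We call $c_0$ the *entrance value*.

When $m=1$ we write $G(c)=[G^-(c),G^+(c)]$ and define
$$
c_1=\begin{cases}\min\{c\ge c_0:G^-(c)\le c\}&\text{if }G^-(c_0)>c_0,\\ \max\{c\le c_0:G^+(c)\ge c\}&\text{if }G^+(c_0)<c_0,\\ c_0&\text{otherwise.}\end{cases}
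$$
Let $\bar c(\lambda)$ be the first point of the segment from $c_0$ to $c_1$ at which $M\ge\lambda$, and let $\bar c(\lambda)=c_1$ if there is none. The crossing condition of [4, 10] reads
$$
\text{there are }c'<c_1<c'',\text{ arbitrarily close to }c_1,\text{ with }G^-(c')>c'\text{ and }G^+(c'')<c''. \tag{1.7}
$$

**Theorem 1.** *Let $m=1$, assume (1.5), and let $\varepsilon\to0$ along a sequence satisfying (1.6). Then $\min_{\mathcal A}g\le c_0\le\max_{\mathcal A}g$. If (1.7) holds and $\bar c$ is continuous at $\lambda>0$, then*
$$
u^\varepsilon(\cdot,e^{\lambda/\varepsilon})\to\bar c(\lambda)\quad\text{locally uniformly in }\mathcal B.
$$

No subsequence is needed if $g$ is constant on $\mathcal A$. Nor is one needed, whatever the dynamics on $\mathcal A$, if $G^-(c)>c$ and $M(c)<\lambda$ on $[\min_{\mathcal A}g,\max_{\mathcal A}g]$, because then $c_1$ and $\bar c(\lambda)$ do not depend on $c_0$.

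The hypotheses can be checked as follows. Call $x$ and $y$ *equivalent* if $d(x,y)=d(y,x)=0$.

**Proposition 2.** *Assume (1.2).*

*(a) If the $\omega$-limit points of orbits lie in countably many equivalence classes, then (1.4) holds.*

*(b) If $n\le2$ and $b$ is Lipschitz, then (1.4) holds.*

*(c) Let $b$ be Lipschitz on $\mathbb R^n$. Let $\Lambda\subset\Omega$ be a compact asymptotically stable set which is the $\omega$-limit set of one of its points and attracts every orbit. Then (1.3) and (1.4) hold, $\mathcal A=\Lambda$, and $\mathcal B$ consists of the points of $\Omega$ whose forward trajectory never meets $\partial\Omega$.*

In the setting of [10], part (c) gives $\mathcal A=\{0\}$, $\mathcal B=\Omega$ and $c_0=g(0)$. So Theorem 1 contains [10, Theorem 1], and it does not use the assumption made there that $G(c_0)$ is a point. It also covers degenerate equilibria, limit cycles, strange attractors, additional saddles and repellers, and characteristic or outflow boundaries.

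The single-well condition cannot be weakened. If it fails, either the interior data are forgotten before any exponential time or the limit is not constant in $\mathcal B$.

**Proposition 3.** *Let $m=1$, assume (1.2) and (1.4), and suppose that (1.3) fails. If $\mathcal B=\emptyset$, then $u^\varepsilon(\cdot,e^{\lambda/\varepsilon})\to0$ uniformly for every $\lambda>0$ and every $g$ vanishing on $\partial\Omega$. If $\mathcal B\neq\emptyset$, there are $g$ and $x_1,x_2\in\mathcal B$ such that $u^\varepsilon(x_i,e^{\lambda/\varepsilon})\to i$ for $i=1,2$ and all small $\lambda>0$.*

Theorem 1 follows from a result for systems, which assumes nothing about $G$ or $\lambda$. The segment from $c_0$ to $c_1$ is replaced by a solution of
$$
\dot\gamma\in G(\gamma)-\gamma\ \text{ a.e. in }[0,\infty),\qquad\gamma(0)=c_0. \tag{1.8}
$$
A Lipschitz curve $\gamma$ is a $\delta$-*solution* if, for a.e. $s$, there is $z$ with
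$$
|z-\gamma(s)|\le\delta\quad\text{and}\quad\operatorname{dist}(\dot\gamma(s)+\gamma(s),G(z))\le\delta .
$$
A compact set is *totally stable* if, for each $r>0$, there is $\delta>0$ such that all $\delta$-solutions starting within distance $\delta$ of the set stay within distance $r$ of it.

**Theorem 4.** *Let $m\ge1$, assume (1.5), and let $\varepsilon\to0$ along a sequence satisfying (1.6). Then $c_0\in\operatorname{co}g(\mathcal A)$. For each $\lambda>0$, every subsequence of $u^\varepsilon(\cdot,e^{\lambda/\varepsilon})$ has a further subsequence which converges locally uniformly in $\mathcal B$ to a constant $c$.*

*If $\lambda<M(c_0)$, then $c=c_0$. If $\lambda\ge M(c_0)$, there is a solution $\gamma$ of (1.8) such that one of the following holds.*

*(i) For some $s_*\ge0$, $c=\gamma(s_*)$ and $\max_{[0,s_*]}M(\gamma)=\lambda$.*

*(ii) $M(\gamma)\le\lambda$ on $[0,\infty)$, and $c$ lies in every totally stable set which contains an $\omega$-limit point of $\gamma$.*

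Suppose, for instance, that $G$ is single-valued and Lipschitz, so that $\gamma$ is unique, and put $s(\lambda)=\inf\{s\ge0:M(\gamma(s))\ge\lambda\}$. For $\lambda<\sup M(\gamma)$, alternative (ii) is impossible, and (i) forces $s(\lambda)\le s_*\le s(\lambda+)$. Hence, for all but countably many such $\lambda$,
$$
u^\varepsilon(\cdot,e^{\lambda/\varepsilon})\to\gamma(s(\lambda)).
$$

Every bounded Lipschitz map $G$ occurs. To see this, take $\Omega=B_1(0)\subset\mathbb R^m\times\mathbb R$, $b=-x$, and $a=(I+v(c)\otimes v(c))/(4\mu(c))$ with $|v|=1$. Then $V^c=\frac12a^{-1}x\cdot x$, $M=\mu$ and $\Gamma=\{\pm v\}$. If $g(x)=Rx_{m+1}x'$ on the sphere, then $G=Rv_{m+1}v'$, which is arbitrary for large $R$. So (1.8) can be periodic or chaotic.

It remains to ask for the entrance value when $g$ is not constant on $\mathcal A$. For a linear equation and an attracting cycle, it is the time average of $g$ over the cycle. The quasilinear answer is different.

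**Theorem 5.** *Let $m=1$, assume (1.5), and let $a$ be Lipschitz in $c$, uniformly in $x$. Suppose that $\mathcal A$ is a periodic orbit $Y$ of period $P>0$. Suppose also that near $\mathcal A$ there is a $C^2$ map $\Theta$ into $\mathbb R/P\mathbb Z$ with $b\cdot D\Theta=1$ and $\Theta(Y(s))=s$. Set*
$$
\bar a(c)=\frac1P\int_0^P\big(a(\cdot,c)D\Theta\cdot D\Theta\big)(Y(s))\,ds,\qquad\Phi(c)=\int_0^c\frac{dz}{\bar a(z)}.
$$
*Then (1.6) holds without passing to a subsequence, and*
$$
c_0=\Phi^{-1}\Big(\frac1P\int_0^P\Phi(g(Y(s)))\,ds\Big).
$$

The phase $\Theta$ exists for every hyperbolic attracting cycle of a smooth drift; see [7, 8]. The linear phase diffusion behind Theorem 5 is studied in [7]. In general, the subsequences in Theorem 1 cannot be avoided.

**Theorem 6.** *There are $C^\infty$ data on a planar annulus, with $m=1$ and an inward-pointing drift having a globally asymptotically stable periodic orbit, for which $\lim_{\varepsilon\to0}u^\varepsilon(x,e^{\lambda/\varepsilon})$ fails to exist for all $x\in\Omega$ and all small $\lambda>0$.*

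We do not compute $c_0$ for chaotic attractors, and we do not treat drifts which violate (1.4).

The main step towards Theorem 4 is the next proposition, which takes the place of [10, Propositions 2–4]. From now on $c^\varepsilon(t)=u^\varepsilon(x_0,t)$.

**Proposition 7.** *Assume (1.5). For $c\in\mathcal K$ and $\delta>0$ there are $\eta>0$ and a function $r(\varepsilon)\to0$ with the following property. Let $e^{\lambda_0/\varepsilon}\le t_1<t_2$ and $|c^\varepsilon-c|\le\eta$ on $[t_1,t_2]$. Then there are $p\in[0,1]$ and $y\in\mathcal K$ such that $\operatorname{dist}(y,G(c))\le\delta$ and*
$$
|c^\varepsilon(t_2)-c^\varepsilon(t_1)-p\,(y-c^\varepsilon(t_1))|\le r(\varepsilon).
$$
*Moreover, $p=0$ if $t_2-t_1\le e^{(M(c)-\delta)/\varepsilon}$, and $p=1$ if $t_2-t_1\ge e^{(M(c)+\delta)/\varepsilon}$.*

Thus $c^\varepsilon$ performs an approximate Euler scheme for (1.8). Our passage to the limit in this scheme is in the spirit of [2] and does not use the order of $\mathbb R$.

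Several tools come from earlier work. Freezing the coefficient on intervals where $c^\varepsilon$ varies little, and representing $u^\varepsilon$ by a diffusion, are due to [4]. Exponential barriers built from smoothed subsolutions, and the use of Harnack's inequality for asymptotic constancy, come from [9, 10].

Two points need new arguments. First, other recurrent sets prevent the existence of a subsolution which is strict everywhere off $\mathcal A$. We use (1.4) to obtain strictness on finitely many bands of levels of almost full total width, and we estimate the crossings of these bands one at a time. Second, the flow need not contract to a point. We replace contraction by a Harnack inequality with constant $e^{\eta/\varepsilon}$, where $\eta$ is arbitrarily small. This suffices because the leakage from the well is exponentially small at a fixed rate.

**Organization of the paper.** Section 2 treats quasi-potentials and subsolutions, and Section 3 barriers and exit estimates. The asymptotic constancy is proved in Section 4, Propositions 3 and 7 in Section 5, and Theorems 1 and 4 in Section 6. Section 7 is about periodic orbits. Proposition 2 is proved in the Appendix.

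## 2. Quasi-potentials

Since $\Omega$ is Lipschitz, any $x,y\in\overline\Omega$ are joined by a path of length at most $C|x-y|$. Hence $d_\alpha(x,y)\le C|x-y|$, and $d_\alpha$ is Lipschitz by the triangle inequality. All the actions are comparable, so $d_\alpha$ and $d$ have the same zeros.

If $k^{-1}a(\cdot,c)\le a(\cdot,c')\le ka(\cdot,c)$, then $k^{-1}V^c\le V^{c'}\le kV^c$. Therefore $M$ is continuous, and $G$ is upper semicontinuous with compact convex values in $\mathcal K$.

Let $H_\alpha(x,p)=\alpha(x)p\cdot p+b(x)\cdot p$, the Legendre transform of the integrand of $\mathcal S_\alpha$. An $\alpha$-*subsolution* is a function $W\in\operatorname{Lip}(\overline\Omega)$ with $H_\alpha(x,DW)\le0$ a.e.

**Lemma 1.** *Let $W\in\operatorname{Lip}(\overline\Omega)$ and $f\in C(\overline\Omega)$ satisfy $H_\alpha(x,DW)\le f$ a.e. For each $\delta>0$ there is $U\in C^\infty(\mathbb R^n)$ with $|U-W|\le\delta$ and $H_\alpha(x,DU)\le f+\delta$ on $\overline\Omega$.*

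*Proof.* Cover $\overline\Omega$ by finitely many open sets $N_i$, each with an open cone $\mathcal C_i$ such that $x+y\in\Omega$ for $x\in N_i\cap\overline\Omega$ and small $y\in\mathcal C_i$. Extend $W$ to a Lipschitz function on $\mathbb R^n$. Put $U_i(x)=\int W(x+ry)\phi_i(y)\,dy$, where $\phi_i\in C_c^\infty(\mathcal C_i)$ is a probability density.

As $r\to0$, $U_i\to W$ uniformly. Jensen's inequality and uniform continuity give $H_\alpha(x,DU_i)\le f+o(1)$ on $N_i\cap\overline\Omega$. For a subordinate partition of unity, $U=\sum\chi_iU_i$ satisfies
$$
DU=\sum\chi_iDU_i+\sum(U_i-W)D\chi_i\quad\text{on }\overline\Omega.
$$
The last sum tends to zero, and convexity completes the proof. ∎

Consequently, $W$ is an $\alpha$-subsolution if and only if
$$
W(y)-W(x)\le d_\alpha(x,y)\quad\text{for all }x,y\in\overline\Omega. \tag{2.1}
$$
For one direction, integrate Fenchel's inequality for $U$ along a path and let $\delta\to0$. For the other, differentiate (2.1) along segments.

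In particular, $d_\alpha(z,\cdot)$ is the maximal $\alpha$-subsolution vanishing at $z$, so $V^c$ agrees with the quasi-potential of [10]. Also, $-E$ is an $I$-subsolution, and subsolutions do not increase along orbits. If $W$ is an $\alpha$-subsolution and $k\alpha'\le\alpha$ with $k>0$, then $kW$ is an $\alpha'$-subsolution. Hence (1.4) applies to $\alpha$-subsolutions for every $\alpha$.

**Lemma 2.** *Let $W$ be an $\alpha$-subsolution. Then $Z(W)$ is compact. For each compact $J\subset\mathbb R\setminus Z(W)$ and $\delta>0$, there are $U\in C^\infty(\mathbb R^n)$ and $\nu>0$ such that*
$$
|U-W|\le\delta\ \text{ on }\overline\Omega,\qquad H_\alpha(x,DU)\le-\nu\ \text{ on }\{x\in\overline\Omega:U(x)\in J\}.
$$

*Proof.* Compactness follows from the Arzelà–Ascoli theorem. Decrease $\delta$ so that the closed $\delta$-neighborhood $J'$ of $J$ misses $Z(W)$. Put $F=W^{-1}(J')$, which we may assume nonempty.

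The set $F$ contains no orbit. Indeed, $W$ is monotone along such an orbit, so a limit of its time translates would lie in a level set $\{W=l\}$ with $l\in J'$. By compactness, there are then $T,k>0$ such that every path of duration $T$ satisfies
$$
k\int_0^T\big(|\dot\xi-b(\xi)|^2+\operatorname{dist}(\xi,F)\big)ds\ge T.
$$
Define
$$
\psi(x)=\sup\int\big(1-k|\dot\xi-b(\xi)|^2-k\operatorname{dist}(\xi,F)\big)ds,
$$
where the supremum is over paths of any duration starting at $x$. Then $0\le\psi\le T$. Concatenation of paths shows that $\psi$ is Lipschitz and that $b\cdot D\psi\le k\operatorname{dist}(\cdot,F)-1$ a.e.

For small $\mu>0$ we get $H_\alpha(x,\mu D\psi)\le\mu(k\operatorname{dist}(x,F)-\frac12)$. By convexity, $W'=(1-\mu)W+\mu^2\psi$ satisfies
$$
H_\alpha(x,DW')\le\mu^2\big(k\operatorname{dist}(x,F)-\tfrac12\big).
$$
Take $\mu$ so small that $|W'-W|\le\delta/2$, and apply Lemma 1 to $W'$ with tolerance $\min\{\delta/2,\mu^2/4\}$. Since $U(x)\in J$ implies $x\in F$, the claim holds with $\nu=\mu^2/4$. ∎

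## 3. Barrier functions

### The associated diffusions

Extend $b$ to a bounded, uniformly continuous field on $\mathbb R^n$. For $A\in C(\mathbb R^n\times[0,\infty);\mathbb S^n(\theta))$ and a Brownian motion $\beta$, the equation
$$
dX_s=b(X_s)\,ds+(2\varepsilon A(X_s,s))^{1/2}d\beta_s
$$
has a weak solution which is unique in law and strongly Markov [15, Chapter 7]. We write $\mathbb P_x$ for its law when $X_0=x$, $\tau$ for the hitting time of $\partial\Omega$, and $\mathcal L=\varepsilon\operatorname{tr}[AD^2]+b\cdot D$.

The estimates of this section are uniform over the indicated classes of $A$. These classes are invariant under time shifts, so the estimates may be combined with the Markov property.

Given a solution of (1.1) and $0\le t_1<t_2$, take
$$
A(x,s)=a\big(x,u^\varepsilon(x,\max\{t_2-s,t_1\})\big)\quad\text{for }x\in\overline\Omega, \tag{3.1}
$$
extended continuously with values in $\mathbb S^n(\theta)$. Itô's formula is valid for functions in $W^{2,1}_{n+1}$ [12, Section 2.10]. Applying it on interior cylinders and passing to the limit, we get, with $T=t_2-t_1$,
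$$
u^\varepsilon(x,t_2)=\mathbb E_x[g(X_\tau);\tau\le T]+\mathbb E_x[u^\varepsilon(X_T,t_1);\tau>T]. \tag{3.2}
$$
In particular, $u^\varepsilon\in\mathcal K$.

The first lemma is the usual large deviation lower bound (compare [6]). We include the proof because the coefficients are only continuous.

**Lemma 3.** *Let $\alpha$ be defined on $\mathbb R^n$, let $\xi:[0,T]\to\mathbb R^n$ be Lipschitz with $\mathcal S_\alpha(\xi)<l$, and let $\rho>0$. There is $r>0$ such that, for small $\varepsilon$, $A\ge\alpha$ and $|x-\xi(0)|\le r$,*
$$
\mathbb P_x\Big(\max_{[0,T]}|X-\xi|<\rho\Big)\ge e^{-l/\varepsilon}.
$$

*Proof.* Put $3\delta=l-\mathcal S_\alpha(\xi)$ and $k_s=(2\varepsilon A)^{-1/2}(\dot\xi(s)-b(X_s))$. Girsanov's theorem gives a measure $\tilde{\mathbb P}$ under which $dX=\dot\xi\,ds+(2\varepsilon A)^{1/2}d\tilde\beta$, with
$$
\frac{d\mathbb P_x}{d\tilde{\mathbb P}}=\exp\Big(-\int_0^Tk\cdot d\tilde\beta-\frac12\int_0^T|k|^2ds\Big).
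$$
Since $A^{-1}\le\alpha^{-1}$, we can choose $r<\rho/2$ so that $\max|X-\xi|\le2r$ implies $\frac12\int|k|^2\le(\mathcal S_\alpha(\xi)+\delta)/\varepsilon$. By the inequalities of Doob and Chebyshev, the event
$$
\max|X-\xi|\le2r,\qquad\Big|\int_0^T k\cdot d\tilde\beta\Big|\le\delta/\varepsilon
$$
has $\tilde{\mathbb P}$-probability $1-O(\varepsilon)$. On this event the density is at least $e^{-(l-\delta)/\varepsilon}$. ∎

A path ending on $\partial\Omega$ can be continued to a point outside $\overline\Omega$ at arbitrarily small cost. Hence Lemma 3 also bounds exit probabilities from below.

### Two barriers

Both barriers rest on the inequality
$$
\mathcal Le^{U/\varepsilon}\le\varepsilon^{-1}e^{U/\varepsilon}\big(H_\alpha(x,DU)+C\varepsilon\big)\quad\text{on }\overline\Omega, \tag{3.3}
$$
which holds for smooth $U$ and $A\le\alpha$.

**Lemma 4.** *Assume (1.4). Let $W$ be a $\theta^{-1}I$-subsolution, and let $l_1<l_2$ with $\{W<l_2\}\subset\Omega$. There are $l\in\mathbb R$, $h,T_1>0$ and a smooth $U$ with $|U-W|\le h/4$, such that the sets $K_j=\{x\in\overline\Omega:U\le l+jh\}$ satisfy*
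$$
\{W\le l_1\}\subset K_1\subset K_2\subset K_3\subset\{W<l_2\}.
$$
*Moreover, for small $\varepsilon$, all $A$, $x\in K_2$ and $T\in[T_1,e^{h/(4\varepsilon)}]$,*
$$
\mathbb P_x\big(X_s\in K_3\text{ for all }s\le T,\ X_T\in K_1\big)\ge1-e^{-h/(2\varepsilon)}.
$$

*Proof.* Choose $[l,l+4h]\subset(l_1,l_2)\setminus Z(W)$ and apply Lemma 2 with $J=[l,l+3h]$ and $\delta=h/4$. The inclusions follow. Put $T_1=4h/\nu$ and
$$
w(x,s)=\exp\big((U(x)-l-3h+2hs/T)/\varepsilon\big),\qquad 0\le s\le T.
$$
By (3.3), $(\partial_s+\mathcal L)w\le0$ where $U\in J$, and $(\partial_s+\mathcal L)w\le C\varepsilon^{-1}e^{-h/\varepsilon}$ where $U\le l$. Also, $w(\cdot,0)\le e^{-h/\varepsilon}$ on $K_2$.

Stop the process when $U=l+3h$ or at time $T$, whichever comes first. If the event in the lemma fails, the stopped value of $w$ is at least $1$. By Itô's formula, this has probability at most $(1+CT/\varepsilon)e^{-h/\varepsilon}\le e^{-h/(2\varepsilon)}$. ∎

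**Proposition 8.** *Assume (1.5). Let $W$ be an $\alpha$-subsolution with $W(x_0)=0$, and let $0<\lambda<l$. As $\varepsilon\to0$, uniformly in $A$ with $A\le\alpha$ on $\overline\Omega$,*
$$
\sup_{t\ge0}\mathbb P_{x_0}(t<\tau,\ W(X_t)\ge l)\to0,\qquad
\mathbb P_{x_0}\Big(\max_{s\le\min\{\tau,e^{\lambda/\varepsilon}\}}W(X_s)\ge l\Big)\to0.
$$

*Proof.* The set $Z(W)$ is compact and null. So there are disjoint intervals $[l_i,l_i']\subset(0,l)\setminus Z(W)$, $1\le i\le N$, listed in increasing order, whose lengths $h_i>0$ satisfy $\sum h_i>\lambda$. Apply Lemma 2 to their union, with $\delta$ so small that $U(x_0)<l_1$ and $\{W\ge l\}\subset\{U\ge l_N'\}$. Fix $\eta>0$ with $\sum h_i-3N\eta>\lambda$.

*Returns.* By (1.3), each point of $\overline\Omega$ is joined either to $x_0$ or to the exterior of $\overline\Omega$ by a curve of $\theta I$-action less than $\eta$. By Lemma 3 and compactness, there is $T$ such that, from any point of $\overline\Omega$, the process reaches $\{U<l_1\}\cup\partial\Omega$ by time $T$ with probability at least $e^{-\eta/\varepsilon}$. The probability that it remains in $\Omega\cap\{U\ge l_1\}$ throughout a given time interval of length $T_\varepsilon=e^{2\eta/\varepsilon}$ is therefore at most
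$$
r_\varepsilon=(1-e^{-\eta/\varepsilon})^{\lfloor T_\varepsilon/T\rfloor}.
$$
This is $o(e^{-C/\varepsilon})$ for every $C$.

*Crossings.* Put $\pi_0=1$ and $\pi_i=\sup_t\mathbb P_{x_0}(t<\tau,\ U(X_t)\ge l_i')$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let
$$
f_i=\chi\big((U-l_i)/\varepsilon\big)\,e^{(U-l_i')/\varepsilon}.
$$
Then $f_i\ge0$, $f_i=0$ where $U\le l_i$, and $f_i=1$ where $U=l_i'$. Using (3.3) where $U\ge l_i+\varepsilon$, and differentiating directly elsewhere, we get
$$
\mathcal Lf_i\le C\varepsilon^{-1}e^{-h_i/\varepsilon}\mathbf 1_{\{U\ge l_i\}}\quad\text{on }\overline\Omega\cap\{U\le l_i'\}.
$$

For a compact time interval $\Delta$, let $F_i(\Delta)$ be the event that $U(X_s)\le l_i$ and $U(X_{s'})\ge l_i'$ for some $s<s'\le\tau$ in $\Delta$. Apply Itô's formula to $f_i$ between the first visit to $\{U\le l_i\}$ during $\Delta$ and the next visit to $\{U=l_i'\}$, both truncated at $\min\{\tau,\max\Delta\}$. The increment of $f_i$ is nonnegative and equals $1$ on $F_i(\Delta)$. Since $\mathbb P_{x_0}(s<\tau,\ U(X_s)\ge l_i)\le\pi_{i-1}$, this gives
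$$
\mathbb P_{x_0}(F_i(\Delta))\le C\varepsilon^{-1}e^{-h_i/\varepsilon}|\Delta|\,\pi_{i-1}. \tag{3.4}
$$

Take $\Delta=[(t-T_\varepsilon)_+,t]$. Outside an event of probability at most $r_\varepsilon$, the event $\{t<\tau,\ U(X_t)\ge l_i'\}$ implies $F_i(\Delta)$. Thus
$$
\pi_i\le C\varepsilon^{-1}e^{(2\eta-h_i)/\varepsilon}\pi_{i-1}+r_\varepsilon,
$$
and induction gives $\pi_i\le e^{(3i\eta-h_1-\dots-h_i)/\varepsilon}$ for small $\varepsilon$. The first claim follows from $\pi_N\to0$. The second follows from (3.4) with $i=N$ and $\Delta=[0,e^{\lambda/\varepsilon}]$. ∎

### The exit problem

The next result requires information on $A$ only in a compact part of $\mathcal B$.

**Proposition 9.** *Assume (1.5). Fix $c\in\mathbb R^m$, $\delta>0$ and a relatively open neighborhood $\Pi$ of $\Gamma(c)$ in $\partial\Omega$. There are a compact set $K\subset\mathcal B$ and $\kappa>0$ such that, uniformly in $A$ satisfying*
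$$
(1+\kappa)^{-1}a(x,c)\le A(x,s)\le(1+\kappa)a(x,c)\quad\text{on }K\times[0,\infty), \tag{3.5}
$$
*we have $\sup_t\mathbb P_{x_0}(t<\tau,\ X_t\notin K)\to0$ and*
$$
\mathbb P_{x_0}\big(e^{(M(c)-\delta)/\varepsilon}<\tau\le e^{(M(c)+\delta)/\varepsilon},\ X_\tau\in\Pi\big)\to1.
$$

*Proof.* Write $\alpha=a(\cdot,c)$, $V=V^c$ and $M=M(c)$. Decrease $\delta$ so that $\delta<M$ and $V\ge M+\delta$ on $\partial\Omega\setminus\Pi$. Put $R=2\theta^{-2}$ and $\delta'=\delta/(4R)$. Choose $\kappa\in(0,1)$ so that
$$
M_\kappa:=\frac{M-2\kappa}{1+\kappa}>M-\delta',\qquad(1+\kappa)(M+\kappa)+3\kappa R<M+\delta'.
$$
The set $K=\{V\le M-\kappa\}$ lies in $\mathcal B$, because $M\le V+E/\theta$.

Let $\varphi$ be continuous and nondecreasing, equal to $1+\kappa$ on $(-\infty,M-2\kappa]$ and to $R$ on $[M-\kappa,\infty)$. By (3.5) and ellipticity,
$$
\alpha^-:=\alpha/\varphi(V)\le A\le\varphi(V)\alpha=:\alpha^+\quad\text{on }\overline\Omega.
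$$
Since $\alpha^-\le\theta I$ on $\partial\Omega$, we can extend $\alpha^-$ so that $\alpha^-\le\theta I\le A$ outside $\Omega$.

Take a path from $x_0$ to $\partial\Omega$ of $\alpha$-action at most $M+\kappa$. The part after it first reaches $\{V=M-2\kappa\}$ has $\alpha$-action at most $3\kappa$. So the whole path has $\alpha^-$-action less than $M+\delta'$. By (1.3), every point of $\overline\Omega$ can then be joined to the exterior with $\alpha^-$-action less than $M+\delta'$. Lemma 3 and compactness give $T$ with $\mathbb P_x(\tau\le T)\ge e^{-(M+\delta')/\varepsilon}$ for all $x\in\overline\Omega$. By the Markov property,
$$
\mathbb P_{x_0}(\tau>e^{(M+2\delta')/\varepsilon})\to0. \tag{3.6}
$$

Next let $W=\int_0^Vdv/\varphi(v)$. It is an $\alpha^+$-subsolution, since $H_{\alpha^+}(x,DW)=H_\alpha(x,DV)/\varphi(V)$. We have $W\ge M_\kappa$ outside $K$, in particular on $\partial\Omega$, and $W\ge M_\kappa+4\delta'$ on $\partial\Omega\setminus\Pi$.

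Proposition 8 with $l=M_\kappa$ and $\lambda=M-\delta$ gives the first claim and the lower bound on $\tau$. With $l=M_\kappa+4\delta'$ and $\lambda=M+2\delta'$, it gives, together with (3.6), $\mathbb P_{x_0}(X_\tau\notin\Pi)\to0$. ∎

## 4. The asymptotic constancy

We use the Krylov–Safonov inequality [13] in the following form. There is $C_H=C_H(n,\theta,\|b\|_\infty)>1$ such that every nonnegative solution of $v_t=\operatorname{tr}[AD^2v]+b\cdot Dv$ in $B_2(0)\times(-1,2)$, with $A$ valued in $\mathbb S^n(\theta)$, satisfies $v(0,0)\le C_Hv(y,1)$ for $|y|\le1$.

**Theorem 10.** *Assume (1.5). For each compact $K\subset\mathcal B$ and $\lambda>0$,*
$$
\sup\{|u^\varepsilon(x,t)-c^\varepsilon(t)|:x\in K,\ t\ge e^{\lambda/\varepsilon}\}\to0\quad\text{as }\varepsilon\to0.
$$

*Proof.* Let $u$ be a component of $u^\varepsilon$ and let $R=\operatorname{diam}\mathcal K$. Apply Lemma 4 with $W=-\theta E$, $l_1=\max_{K\cup\{x_0\}}W$ and $l_2=0$. Then $K\cup\{x_0\}\subset K_1$ and $K_3\subset\mathcal B$. Fix $0<\eta<\min\{h,\lambda\}/10$. In this proof, action means $\theta I$-action.

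*Step 1: paths of a common duration.* Consider a path which starts in $K_1$ and has action less than $\eta$. By (2.1), $U\le l+3h/2+\eta$ along it, so it stays in the interior of $K_2$. In particular, solutions of $\dot\xi=b(\xi)$ starting in $K_1$ stay in $K_2$.

By (1.3) and compactness, there is $T_0$ such that each point of $K_2$ is joined to $x_0$ by a path of action less than $\eta/2$ and duration at most $T_0$. Starting from $x\in K_1$, follow a solution of $\dot\xi=b(\xi)$ for a time $L\ge1$, and then such a path, of duration $T'\le T_0$. Slow the first piece down uniformly so that it lasts $L+T_0-T'$. Its action is then at most $\|b\|_\infty^2T_0^2/(4\theta L)$.

For large $L$, every point of $K_1$ is thus joined to $x_0$ with action less than $\eta$ in time exactly $T=L+T_0$.

*Step 2: a Harnack inequality on $K_1$.* Let $v=\pm u+\text{const}$ be nonnegative on $K_2\times[t-T-1,t]$. Choose $\rho\in(0,\frac12)$ with $B_{2\rho}(x_0)\subset K_2$ and $2\rho\log C_H\le\eta$.

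By Step 1, Lemma 3 and compactness, the process started in $K_1$ stays in the interior of $K_2$ up to time $T$ and ends in $B_\rho(x_0)$ with probability at least $e^{-\eta/\varepsilon}$. Itô's formula, stopped on leaving the interior of $K_2$, gives
$$
\min_{K_1}v(\cdot,t)\ge e^{-\eta/\varepsilon}\inf_{B_\rho(x_0)}v(\cdot,t-T).
$$
After rescaling both $x$ and $t$ by $\varepsilon$, the Krylov–Safonov inequality applies to $v$. Using it $N=\lceil\rho/\varepsilon\rceil\le2\rho/\varepsilon$ times along a segment from $x_0$, we obtain
$$
\min_{K_1}v(\cdot,t)\ge e^{-2\eta/\varepsilon}\,v(x_0,t-T-N\varepsilon). \tag{4.1}
$$

*Step 3: decay of the oscillation.* Let $u^+(t)$ and $u^-(t)$ be the maximum and minimum of $u(\cdot,t)$ on $K_1$. Put $\omega=u^+-u^-$, $T_2=T_1+T+1$ and $r=Re^{-h/(2\varepsilon)}$. By (3.2) and Lemma 4, the functions
$$
u-u^-(t)+r\qquad\text{and}\qquad u^+(t)+r-u
$$
are nonnegative on $K_2\times[t+T_1,t+T_2]$. Applying (4.1) to both at time $t+T_2$ and adding gives
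$$
\omega(t+T_2)\le(1-e^{-2\eta/\varepsilon})\,\omega(t)+2r.
$$
Hence $\omega(t)\le R\exp(-e^{-2\eta/\varepsilon}\lfloor t/T_2\rfloor)+2re^{2\eta/\varepsilon}$. This tends to zero uniformly for $t\ge e^{\lambda/\varepsilon}$. ∎

**Corollary 11.** *Assume (1.5). For every neighborhood $N\subset\Omega$ of $\mathcal A$,*
$$
\sup_{0\le t\le e^{\lambda_0/\varepsilon}}\operatorname{dist}\big(c^\varepsilon(e^{\lambda_0/\varepsilon}),\operatorname{co}u^\varepsilon(N,t)\big)\to0. \tag{4.2}
$$
*If (1.6) holds, then $c_0\in\operatorname{co}g(\mathcal A)$, and $c^\varepsilon(e^{\lambda/\varepsilon})\to c_0$ for $0<\lambda\le\lambda_0$.*

*Proof.* The $\theta^{-1}I$-subsolution $W=\theta d(x_0,\cdot)$ is at least $2\lambda_0$ on $\partial\Omega$ and has a positive lower bound outside $N$. By Proposition 8, $\mathbb P_{x_0}(\tau>T,\ X_T\in N)\to1$ uniformly in $A$ and in $T\le e^{\lambda_0/\varepsilon}$. Now (3.2) gives (4.2). For the other claims, take $t=0$ and shrink $N$, or take $t=e^{\lambda/\varepsilon}$ and use Theorem 10. ∎

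## 5. The proofs of Propositions 3 and 7

*Proof of Proposition 3.* If $\mathcal B=\emptyset$, Lemma 3 and compactness give $T$ with $\mathbb P_x(\tau\le T)\ge e^{-\lambda/(2\varepsilon)}$ for all $x\in\overline\Omega$. So $\mathbb P_x(\tau>e^{\lambda/\varepsilon})\to0$ uniformly, and (3.2) gives the claim.

Now let $\mathcal B\ne\emptyset$. For $x\in\mathcal B$, the set $F_x=\{d(x,\cdot)=0\}$ is a nonempty compact subset of $\mathcal B$, and $y\in F_x$ implies $F_y\subset F_x$. Suppose that any two of these sets meet. Then, by induction, all finite intersections are nonempty. By compactness the sets have a common point, and (1.3) holds.

Hence $F_{x_1}\cap F_{x_2}=\emptyset$ for some $x_1,x_2\in\mathcal B$. For small $l_2>0$, the sets $\{\theta d(x_i,\cdot)\le l_2\}$ are disjoint and lie in $\Omega$. Choose $g$ equal to $i$ on the $i$-th set. The claim follows from (3.2) and Lemma 4, applied with $W=\theta d(x_i,\cdot)$, $l_1=0$ and $T=e^{\lambda/\varepsilon}$. ∎

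*Proof of Proposition 7.* Let $\Pi=\{x\in\partial\Omega:\operatorname{dist}(g(x),G(c))<\delta\}$, and take $K$ and $\kappa$ from Proposition 9. Choose $\eta$ so that
$$
(1+\kappa)^{-1}a(\cdot,c)\le a(\cdot,c')\le(1+\kappa)a(\cdot,c)\quad\text{for }|c'-c|\le2\eta.
$$
By Theorem 10, the matrix (3.1) satisfies (3.5) for small $\varepsilon$.

With $T=t_2-t_1$, let $p=\mathbb P_{x_0}(\tau\le T,\ X_\tau\in\Pi)$, and let $y$ be the conditional mean of $g(X_\tau)$ on this event. If $p=0$, take any $y\in G(c)$. Since $G(c)$ is convex, $\operatorname{dist}(y,G(c))\le\delta$.

By Proposition 9, the events $\{\tau\le T,\ X_\tau\notin\Pi\}$ and $\{\tau>T,\ X_T\notin K\}$ have probability $o(1)$. By Theorem 10, $u^\varepsilon(\cdot,t_1)=c^\varepsilon(t_1)+o(1)$ on $K$. So (3.2) becomes
$$
c^\varepsilon(t_2)=py+(1-p)c^\varepsilon(t_1)+o(1),
$$
uniformly in $t_1$ and $t_2$. In the two extreme ranges of $T$, Proposition 9 gives $p=o(1)$ and $p=1-o(1)$ respectively. There we may replace $p$ by $0$ or $1$. ∎

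## 6. The proofs of the main theorems

We use two standard facts about inclusions with an upper semicontinuous right side, compact convex values and linear growth [1, Sections 1.4 and 2.1]. Solutions exist on $[0,\infty)$ from every point. Also, a locally uniform limit of $\delta$-solutions, as $\delta\to0$, is a solution.

*Proof of Theorem 4.* By Theorem 10 and Corollary 11, it remains to describe $c=\lim c^\varepsilon(e^{\lambda/\varepsilon})$ along a convergent subsequence, for $\lambda>\lambda_0$.

*Step 1: discretization.* Fix $\delta>0$. For each $z\in\mathcal K$, choose $\eta_z\le\delta$ as in Proposition 7, so small that $|M-M(z)|\le\delta$ on $\overline B_{\eta_z}(z)$. Cover $\mathcal K$ by finitely many balls $B_{\eta_z/2}(z)$. Let $\eta$ be their smallest radius, and let $r(\varepsilon)$ be the largest of the corresponding errors.

Starting from $t_0=e^{\lambda_0/\varepsilon}$, mark the successive times at which $c^\varepsilon$ has moved a distance $\eta$. By continuity this gives $t_0<\dots<t_N\le t_{N+1}=e^{\lambda/\varepsilon}$ such that, with $q_j=c^\varepsilon(t_j)$,
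$$
|q_{j+1}-q_j|=\eta\ \text{ for }j<N,\qquad|c^\varepsilon-q_j|\le\eta\ \text{ on }[t_j,t_{j+1}]\ \text{ for }j\le N.
$$
Let $z_j$ be the center of a ball of the cover containing $q_j$. Proposition 7, applied with $z_j$ on $[t_j,t_{j+1}]$, yields $p_j$ and $y_j$. For $j<N$ and small $\varepsilon$ we must have
$$
p_j\ge p_*:=\frac{\eta}{2(1+\operatorname{diam}\mathcal K)},\qquad\text{and hence}\qquad M(z_j)\le\lambda+\delta. \tag{6.1}
$$

If $\lambda<M(c_0)$, then (6.1) and $q_0\to c_0$ force $N=0$ for small $\delta$ and $\varepsilon$. Thus $|c-c_0|\le\delta$, and so $c=c_0$. From now on let $\lambda\ge M(c_0)$.

*Step 2: an approximate solution.* For $j<N$, join $q_j$ to $q_{j+1}$ at constant speed in time $p_j$. The velocity differs from $y_j-q_j$ by at most $r(\varepsilon)/p_*$. For small $\varepsilon$, this polygon is therefore a $3\delta$-solution. On it $M\le\lambda+2\delta$, by (6.1) if $N\ge1$ and by $q_0\to c_0$ if $N=0$.

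Call an index $j\le N$ *long* if $t_{j+1}-t_j\ge e^{(M(z_j)+\delta)/\varepsilon}$. For such $j$ we have $p_j=1$, and hence $\operatorname{dist}(q_j,G(z_j))\le3\delta$. For each long $j$, insert a rest of duration $1/\delta$ at $q_j$. The resulting curve $\gamma_\delta:[0,s_\delta]\to\mathcal K$ is still a $3\delta$-solution.

Suppose that $s_\delta<1/\delta$. Then no index is long and $N\le1/(\delta p_*)$, so
$$
e^{\lambda/\varepsilon}-e^{\lambda_0/\varepsilon}\le\Big(1+\frac1{\delta p_*}\Big)\max_{j\le N}e^{(M(z_j)+\delta)/\varepsilon}.
$$
For small $\varepsilon$ we conclude that
$$
s_\delta<1/\delta\quad\text{implies}\quad\max M(\gamma_\delta)\ge\lambda-3\delta. \tag{6.2}
$$

*Step 3: the limit.* For each $\delta$, fix $\varepsilon$ so small that the above holds and the endpoints of $\gamma_\delta$ are within $2\delta$ of $c_0$ and $c$. The curves $\gamma_\delta$ are uniformly Lipschitz. Let $\delta\to0$.

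If $s_\delta$ is bounded along a subsequence, a further subsequence converges to a solution on some interval $[0,s_*]$. By (6.2), any continuation of it satisfies (i).

Otherwise, a subsequence converges locally uniformly to a solution $\gamma$ of (1.8) with $M(\gamma)\le\lambda$. Let $F$ be totally stable and contain an $\omega$-limit point of $\gamma$. Given $r>0$, take the corresponding $\delta_r$ from the definition of total stability, and choose $s$ with $\operatorname{dist}(\gamma(s),F)<\delta_r$. For small $\delta$, the curve $\gamma_\delta$ stays within distance $r$ of $F$ on $[s,s_\delta]$. So $\operatorname{dist}(c,F)\le r$. Since $r$ is arbitrary, (ii) holds. ∎

*Proof of Theorem 1.* Let $c'$ and $c''$ be as in (1.7). By semicontinuity, for small $\delta$ every $\delta$-solution increases near $c'$ and decreases near $c''$, so it cannot leave $[c',c'']$. Therefore $\{c_1\}$ is totally stable.

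By symmetry we may assume that $c_1\ge c_0$. The lower semicontinuous function $G^-(c)-c$ is positive on $[c_0,c_1)$. Hence every solution of (1.8) increases to $c_1$, and by stability it stays there if it arrives in finite time.

Let $c$ be a limit as in Theorem 4. If $\lambda<M(c_0)$, then $c=c_0=\bar c(\lambda)$. Otherwise, both alternatives give $c\in[c_0,c_1]$ and $M\le\lambda$ on $[c_0,c]$. In case (i), $M=\lambda$ somewhere in $[c_0,c]$. In case (ii), $c=c_1$. Consequently
$$
\bar c(\lambda)\le c\le\bar c(\lambda')\quad\text{for all }\lambda'>\lambda,
$$
and $c=\bar c(\lambda)$ at every point of continuity. ∎

## 7. Periodic orbits

*Proof of Theorem 5.* Put
$$
\bar b(c)=\frac1P\int_0^P\operatorname{tr}[a(\cdot,c)D^2\Theta](Y(s))\,ds.
$$
Both $\bar a$ and $\bar b$ are bounded and Lipschitz, and $\inf\bar a>0$ because $D\Theta\ne0$. Take a smooth function $w_0>g\circ Y$ on $\mathbb R/P\mathbb Z$, and consider
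$$
w_r=\bar a(w)w_{yy}+\bar b(w)w_y,\qquad w(\cdot,0)=w_0. \tag{7.1}
$$
By the classical theory [14], this problem has a global periodic solution, with $w_y$, $w_{yy}$ and $w_r$ continuous up to $r=0$.

Since $\Phi(w)_r=w_{yy}+(\bar b/\bar a)(w)w_y$, the integral of $\Phi(w)$ over the circle is conserved. By Harnack's inequality, the oscillation of $w(\cdot,r)$ tends to zero. Hence
$$
w(\cdot,r)\to\Phi^{-1}\Big(\frac1P\int_0^P\Phi(w_0)\,dy\Big)\quad\text{uniformly as }r\to\infty. \tag{7.2}
$$

Fix $r_1>0$ and let $T=r_1/\varepsilon$. For $x$ near $\mathcal A$ and $t\le T$, set $z(x,t)=u^\varepsilon(x,t)-w(\Theta(x)+t,\varepsilon t)$. With $w$ and its derivatives evaluated at $(y,r)$, define
$$
f(x,y,r)=\big(a(x,w)D\Theta\cdot D\Theta\big)w_{yy}+\operatorname{tr}[a(x,w)D^2\Theta]\,w_y-w_r.
$$
Since $b\cdot D\Theta=1$ and $a$ is Lipschitz in $c$,
$$
z_t-\varepsilon\operatorname{tr}[a(x,u^\varepsilon)D^2z]-b\cdot Dz=\varepsilon kz+\varepsilon f(x,\Theta(x)+t,\varepsilon t),\qquad|k|\le C.
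$$
By (7.1),
$$
\int_0^Pf(Y(s),y,r)\,ds=0\quad\text{for all }y\text{ and }r. \tag{7.3}
$$

Given $\delta>0$, choose a small open neighborhood $N$ of $\mathcal A$ on which $z(\cdot,0)\le0$ and $|f(x,y,r)-f(Y(\Theta(x)),y,r)|\le\delta$ for all $y$ and $r\le r_1$. Let $X$ be the process (3.1) for the interval $[0,T]$, and let $\sigma$ be the minimum of $T$ and its exit time from $N$. Lemma 4, with $W=\theta d(x_0,\cdot)$ and small $0<l_1<l_2$, gives a neighborhood $N'$ of $\mathcal A$ on which $\mathbb P_x(\sigma<T)\to0$ uniformly.

Put $\zeta_s=\exp(\varepsilon\int_0^sk(X_{s'},T-s')\,ds')\le e^{Cr_1}$ and $\vartheta_s=\Theta(X_s)-s$. For $x\in N'$, Itô's formula gives
$$
z(x,T)=\mathbb E_x[\zeta_\sigma z(X_\sigma,T-\sigma)]+\varepsilon\,\mathbb E_x\int_0^\sigma\zeta_sf(X_s,\vartheta_s+T,r_1-\varepsilon s)\,ds.
$$
The first term is at most $o(1)$.

For the second, note that $d\vartheta=O(\varepsilon)\,ds+O(\sqrt\varepsilon)\,d\beta$ up to time $\sigma$. So the oscillation of $\vartheta$ on $[jP,(j+1)P]\cap[0,\sigma]$ tends to zero in probability, uniformly in $j$. On each complete period, replace the integrand by
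$$
\zeta_{jP}\,f\big(Y(\vartheta_{jP}+s),\vartheta_{jP}+T,r_1-\varepsilon jP\big).
$$
By (7.3) this has integral zero. By uniform continuity, the expected error per period is at most $C\delta+o(1)$, with $C$ independent of $\delta$. There are at most $r_1/(\varepsilon P)$ complete periods, and the remaining piece contributes $O(\varepsilon)$. Therefore
$$
\sup_{N'}u^\varepsilon(\cdot,T)\le\max w(\cdot,r_1)+C\delta+o(1).
$$

By (4.2), the same bound holds for $c^\varepsilon(e^{\lambda_0/\varepsilon})$. Let $\varepsilon\to0$, $\delta\to0$, $r_1\to\infty$ and $w_0\to g\circ Y$, in this order, and use (7.2). This bounds the upper limit by the stated value. The lower limit is treated in the same way, with $w_0<g\circ Y$. ∎

*Proof of Theorem 6.* Let $\Omega=\{1<|x|<3\}$. Use the coordinates $x=(2+\rho)(\cos\phi,\sin\phi)$, with unit vectors $e_\rho$ and $e_\phi$. Take $g\in C_c^\infty(\Omega)$ equal to $x_1$ on $\{|x|=2\}$, and
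$$
a(x,c)=(2-\tanh c)\,e_\rho\otimes e_\rho+e_\phi\otimes e_\phi\in\mathbb S^2(1/3).
$$
Let $h(\rho)=\rho e^{-1/\rho^2}$. For a bounded function $\sigma$ such that $\sigma h$ is smooth, let $b_\sigma$ be the field
$$
\dot\rho=-h(\rho),\qquad\dot\phi=1+\sigma(\rho)h(\rho).
$$
It points inward, and the cycle $\{\rho=0\}$ is globally asymptotically stable, so Proposition 2(c) applies. The data are compatible to all orders, so (1.1) has a unique solution, smooth on $\overline Q$ [14].

The function $\int_0^\rho h$ is an $I$-subsolution for every $\sigma$. Hence $M\ge h_0/3$, where $h_0=\int_0^1h$. Fix $\lambda=h_0/4$ and a point $x_0$ on the cycle.

If $\sigma$ is smooth, then $\Theta=\phi+\int_0^\rho\sigma$ is a phase, and
$$
\bar a(c)=\tfrac14+\sigma(0)^2(2-\tanh c).
$$
By Theorems 4 and 5, $u^\varepsilon(x_0,e^{\lambda/\varepsilon})$ converges. If $\sigma(0)=0$, then $\Phi$ is linear and the limit is $0$. If $\sigma(0)=1$, then $\Phi$ is increasing and strictly convex, so Jensen's inequality shows that the limit is a fixed number $c^*>0$.

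We now alternate between the two cases. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. With $\rho_1=1$ and numbers $\rho_{j+1}\le\rho_j/2$ to be chosen, set
$$
\sigma_k(\rho)=\sum_{j=1}^k(-1)^{j+1}\chi(\rho/\rho_j),\qquad\sigma(\rho)=\lim_{k\to\infty}\sigma_k(\rho)\ \text{ for }\rho\ne0,\qquad\sigma(0)=0.
$$
Then $0\le\sigma_k\le1$ and $|\sigma^{(i)}(\rho)|\le C_i|\rho|^{-i}$. So $\sigma h$ is smooth, and $|b_\sigma-b_{\sigma_k}|\le3h(\rho_{k+1})$.

Suppose that $\rho_1,\dots,\rho_k$ have been chosen. Pick $\varepsilon_k<1/k$ so that the solution $u_k$, with drift $b_{\sigma_k}$ and $\varepsilon=\varepsilon_k$, has $u_k(x_0,e^{\lambda/\varepsilon_k})$ within $1/k$ of $c^*$ if $k$ is odd, and within $1/k$ of $0$ if $k$ is even.

Whatever the later choices, let $u$ be the solution with drift $b_\sigma$ and $\varepsilon=\varepsilon_k$. The difference $z=u-u_k$ vanishes on $\partial_{\rm p}Q$ and satisfies
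$$
\big|z_t-\varepsilon_k\operatorname{tr}[a(x,u)D^2z]-b_\sigma\cdot Dz\big|\le|D^2u_k|\,|z|+3h(\rho_{k+1})|Du_k|.
$$
By the maximum principle, $|z|\le C_k'h(\rho_{k+1})$ up to time $e^{\lambda/\varepsilon_k}$, where $C_k'$ depends only on the choices already made. Choose $\rho_{k+1}$ so that this bound is at most $1/k$.

For the drift $b_\sigma$, the values $u^{\varepsilon_k}(x_0,e^{\lambda/\varepsilon_k})$ then tend to $c^*$ along odd $k$ and to $0$ along even $k$. By Theorem 4, these are the entrance values of the two sequences. The same two limits therefore occur at every $x\in\Omega$ and for every $\lambda\in(0,h_0/3)$. ∎

## Appendix A. The proof of Proposition 2

Let $W$ be an $I$-subsolution.

(a) A level set which contains an orbit also contains its $\omega$-limit points. By (2.1), $W$ is constant on each equivalence class. Hence $Z(W)$ is countable.

(b) The argument adapts the low-dimensional estimates of Mather and of [3]. Let $F=\{x\in\overline\Omega:b(x)=0\}$. Since $|DW|\le|b|$ a.e., the oscillation of $W$ on $B_r(x)\cap\overline\Omega$ is at most $Cr^2$ for every $x\in F$. It is $o(r^2)$ for a.e. $x\in F$, because $Db=0$ a.e. on $F$.

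On each dyadic cube of side $r$ which meets $F$, let $\phi_r$ equal $r^{-n}$ times the oscillation of $W$ on that cube. Let $\phi_r=0$ elsewhere. Since $n\le2$, the $\phi_r$ are uniformly bounded and tend to zero a.e. Thus $|W(F)|\le\int\phi_r\to0$. This settles the case $n=1$.

For $n=2$, the Poincaré–Bendixson theorem shows that each level in $Z(W)\setminus W(F)$ contains a nonconstant periodic orbit. Let $\xi\subset\Omega$ be such an orbit, with period $P$ and $x=\xi(0)$. The paths $\xi(s)+(s/P)v$ and $\xi(s)+(1-s/P)v$ show that
$$
d(x,x+v)+d(x+v,x)=O(|v|^2).
$$
So $DW=0$ at every point of $\xi$. Each such orbit meets a horizontal line of rational height. On each of these lines, the Lipschitz function $W$ maps the zeros of its derivative to a null set.

Finally, only countably many periodic orbits meet $\partial\Omega$. Indeed, each of them touches the closure of one of the finitely many components $O$ of $\mathbb R^2\setminus\overline\Omega$. Assign to the orbit the component of its complement which does not contain $O$. Distinct orbits touching $\overline O$ receive disjoint open sets.

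(c) The function $d$ is continuous and vanishes along orbits. Hence all points of $\Lambda$ are equivalent, and (a) gives (1.4). Fix $x_0\in\Lambda$.

If the trajectory of $x$ meets $\partial\Omega$, then $E(x)=0$. Otherwise it converges to $\Lambda$, and $d(x,x_0)=0$. In this case let $N$ be an open set containing $\Lambda$ and the trajectory. By asymptotic stability, there are $\rho,T>0$ such that the trajectories from
$$
F=\{x\}\cup\{\operatorname{dist}(\cdot,\Lambda)\le2\rho\}
$$
stay in a compact subset of $N$ and are within distance $\rho$ of $\Lambda$ at time $T$.

By Gronwall's inequality, a path of sufficiently small action which starts in $F$ stays in $N$ during $[0,T]$ and is back in $F$ at time $T$. By induction it never leaves $N$. Taking $N=\Omega$ gives $E(x)>0$, which identifies $\mathcal B$ and proves (1.3). Taking $x=x_0$ and shrinking $N$ gives $\mathcal A=\Lambda$. ∎

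## References

1. J.-P. Aubin and A. Cellina, *Differential Inclusions*, Springer, 1984.
2. M. Benaïm, J. Hofbauer and S. Sorin, Stochastic approximations and differential inclusions, *SIAM J. Control Optim.* 44 (2005).
3. A. Fathi, A. Figalli and L. Rifford, On the Hausdorff dimension of the Mather quotient, *Comm. Pure Appl. Math.* 62 (2009); arXiv:0711.1359.
4. M. Freidlin and L. Koralov, Nonlinear stochastic perturbations of dynamical systems and quasi-linear parabolic PDE's with a small parameter, *Probab. Theory Related Fields* 147 (2010); arXiv:0903.0428.
5. M. Freidlin and L. Koralov, Metastability for nonlinear random perturbations of dynamical systems, *Stochastic Process. Appl.* 120 (2010); arXiv:0903.0430.
6. M. Freidlin and A. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
7. G. Giacomin, C. Poquet and A. Shapira, Small noise and long time phase diffusion in stochastic limit cycle oscillators, *J. Differential Equations* 264 (2018); arXiv:1512.04436.
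8. J. Guckenheimer, Isochrons and phaseless sets, *J. Math. Biol.* 1 (1975).
9. H. Ishii and P. E. Souganidis, Metastability for parabolic equations with drift: part I, *Indiana Univ. Math. J.* 64 (2015); arXiv:1312.5504.
10. H. Ishii and P. E. Souganidis, Metastability for parabolic equations with drift: part II. The quasilinear case, arXiv:1505.02265.
11. L. Koralov and L. Tcheuko, Quasi-linear equations with a small diffusion term and the evolution of hierarchies of cycles, *J. Theoret. Probab.* 29 (2016).
12. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
13. N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Math. USSR Izv.* 16 (1981).
14. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
15. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
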